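\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF TAO'S THEOREM ON DENSE SETS\\ WITH LARGE LEAST COMMON MULTIPLES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}
\noindent
Tao, in answering a question of Erd\H{o}s and Graham, determined how quickly the reciprocal sum of a set of natural numbers can grow while the logarithmic average of its pairwise greatest common divisors stays bounded. We give a short proof of his theorem in its precise form. Our set is a union of products of disjoint sets of primes, and its analysis needs only Mertens' theorem and the triangle inequality. The argument also gives more: for each $C>0$, any sufficiently regular growth rate of the shape
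$$ \exp\left(\left(\frac C2+o(1)\right)(\log\log x)^{1/2}\log\log\log x\right) $$
is attained asymptotically by a set whose average greatest common divisor tends to the optimal value $e^{C^2}$.

\section{Introduction}

This note gives a new proof of the main theorem of Tao \cite{tao}, which is a quantitative negative answer to the following question. As in that paper, we write $\Log x \coloneqq \max(\log x,1)$, and $\Log_2$, $\Log_3$ for the second and third iterates of $\Log$.\footnote{The constants implied by $O()$, $\ll$ and $\asymp$ are absolute, and $X\sim Y$ means $X=(1+o(1))Y$. Rates of decay in $o(1)$, and the meaning of ``large'', may depend on the constant $C$ and the function $f$ below. The letter $p$ always denotes a prime.}

\begin{problem}[Erd\H{o}s \#442; {\cite[p.~88]{erdos}}]\label{442}
Suppose that $A\subset\N$ has $\sum_{n\in A:\,n\le x}1/n$ growing faster than every constant multiple of $\Log_2x$. Must
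$$ \Bigl(\sum_{n\in A:\,n\le x}\frac1n\Bigr)^{-2}\sum_{n,m\in A:\,n<m\le x}\frac1{\lcm(n,m)} $$
tend to infinity with $x$?
\end{problem}

Put $A_x\coloneqq A\cap[1,x]$, and for a finite set $B\subset\N$ define
$$ S(B)\coloneqq\sum_{n\in B}\frac1n,\qquad
\|B\|\coloneqq\Bigl(\sum_{n,m\in B}\frac1{\lcm(n,m)}\Bigr)^{1/2}. $$
We call $S(B)$ the \emph{mass} of $B$. If $B$ is non-empty, and $\mathbf n,\mathbf m$ are independent random elements of $B$ taking each value $n$ with probability proportional to $1/n$, then
$$ \Gamma(B)\coloneqq\frac{\|B\|^2}{S(B)^2}=\E\gcd(\mathbf n,\mathbf m). $$
The expression in Problem \ref{442} equals $\frac12(\Gamma(A_x)-1/S(A_x))$, so the issue is how large $S(A_x)$ can be while $\Gamma(A_x)$ stays bounded. Following \cite{tao}, we insert the identity $\gcd(n,m)=\sum_{d|n,m}\phi(d)$ to get
\begin{equation}\label{squares}
\|B\|^2=\sum_d\phi(d)\Bigl(\sum_{n\in B:\,d|n}\frac1n\Bigr)^2,
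\qquad
\Gamma(B)=\sum_d\phi(d)\P(d|\mathbf n)^2.
\end{equation}

The \emph{defect} $\Gamma(B)-1$ is the variance in a Tur\'an--Kubilius inequality of Bergelson and Richter \cite[Proposition 2.1]{bergelson}. They noted that it tends to zero along initial segments of the numbers with a fixed number of prime factors, which, as Tao points out, already settles Problem \ref{442}. Tao's theorem locates the true threshold. It is stated in terms of the following function. Fix $C>0$, and for large integers $k$ set
$$ a_k\coloneqq\frac{k^{2k}C^{-2k}}{k!},\qquad D_k\coloneqq\frac{(k+1)^2-k^2}{C^2}. $$
For large $x$ we can write $\Log_2x=k^2/C^2+uD_k$ with $0<u\le1$ in exactly one way, and we define
\begin{equation}\label{F-def}
F(x)\coloneqq a_k\left(1+\frac{(1+uD_k)^2}{1+D_k}\right).
\end{equation}
(In the notation of \cite{tao}, $C=C_0$, $1+uD_k=h(x)$, and the second factor is $\psi(x)$.)

\begin{theorem}[Tao {\cite[Theorem 2]{tao}}]\label{tao-thm}
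Fix $C>0$.
\begin{itemize}
\item[(i)] Some set $A\subset\N$ satisfies $S(A_x)\asymp F(x)$ for all large $x$, and also $\Gamma(A_x)-1\ll e^{C^2}-1+o(1)$ as $x\to\infty$.
\item[(ii)] For large $x$, every $A\subset\N$ with $\Gamma(A_x)-1\le C^2$ satisfies
$$ S(A_x)\le\exp\bigl((C+o(1))\Log_2^{1/2}x\,\Log_3x\bigr). $$
\end{itemize}
\end{theorem}

The only earlier proof of Theorem \ref{tao-thm} that we know is the original one, in which nearly all of the effort goes into (i), and the shape of $F$ is dictated by the construction. It turns out to be easier to prove a stronger statement, in which the growth rate is prescribed in advance.

\begin{theorem}[Main theorem]\label{main}
Fix $C>0$.
\begin{itemize}
\item[(i)] Let $f(t)$ be a positive non-decreasing function, defined for large $t$, with
\begin{equation}\label{f-hyp}
f(t+1)\sim f(t)\qquad\text{and}\qquad\log f(t)\sim\frac C2\sqrt t\log t
\end{equation}
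as $t\to\infty$. Then some set $A\subset\N$ satisfies
\begin{equation}\label{goal}
S(A_x)\sim f(\Log_2x)\qquad\text{and}\qquad\Gamma(A_x)\le e^{C^2}+o(1)
\end{equation}
as $x\to\infty$.
\item[(ii)] \textup{(Sawin \cite[Appendix A]{tao})} Uniformly over non-empty $B\subset\N\cap[1,x]$ with $\Gamma(B)\le e^{C^2}$, one has
$$ S(B)\le\exp\left(\left(\frac C2+o(1)\right)\Log_2^{1/2}x\,\Log_3x\right) $$
as $x\to\infty$.
\end{itemize}
\end{theorem}

We prove both parts in Section \ref{proof-sec}, and then deduce Theorem \ref{tao-thm}, with implied constant $1$ in the bound on the defect.

\begin{remark}
The simplest choice in (i) is $f(t)=\exp(\frac C2\sqrt t\log t)$. For any permitted $f$, applying (ii) with each constant smaller than $C$ shows that the set in (i) has $\Gamma(A_x)\to e^{C^2}$. Thus the implied constant $1$ cannot be lowered.
\end{remark}

\subsection{Methods of proof}

We claim no new idea for Theorem \ref{main}(ii). The proof joins Sawin's use of the Cauchy--Schwarz inequality to Tao's use of Jensen's inequality and an Euler product, both from \cite{tao}. In this combination no count of almost primes is needed.

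For the construction, Tao uses integers $n$ with about $C\Log_2^{1/2}n$ prime factors, damped near the scales at which this quantity passes an integer. His analysis rests on an estimate for the mass of the products of $k$ primes that is uniform in $k$. He applies it in several regimes to find the mass of the set, and then to bound the terms of \eqref{squares} for two types of divisor $d$.

Two observations let us do without the uniform estimate, the damping and the divisor sums. First, let $t=\Log_2x$, divide the primes up to $x$ into $k$ groups of mass about $t/k$, and multiply together one prime from each group. Both $S$ and $\Gamma$ then factor exactly, with $S$ about $(t/k)^k$ and $\Gamma$ at most about $e^{k^2/t}$. This mass is smaller than that of all products of $k$ primes by a factor of roughly $e^k$. But when $k\sim C\sqrt t$, the loss is recovered by taking $o(k)$ more groups, which does not change the limit of $k^2/t$. Moreover, the mass of a group is an essentially continuous parameter, so we can aim at a prescribed total mass even though $k$ is an integer.

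Second, $S$ is additive on disjoint sets, whereas \eqref{squares} and the triangle inequality in $\ell^2$ give
\begin{equation}\label{triangle}
\|B\|\le\|B\cup B'\|\le\|B\|+\|B'\|.
\end{equation}
A bound on $\Gamma$ therefore passes to disjoint unions, whatever common factors the pieces may share. So we can build $A$ separately in consecutive ranges. If each range carries a negligible share of the mass accumulated so far, it does not matter where the cutoff $x$ falls within a range.

Products of sets of primes are a familiar device. With a fixed number of factors, they are used to make the defect small by Bergelson and Richter \cite{bergelson} and by Richter \cite[Section 3]{richter}. Tang and Zhang \cite[Section 3]{tz} use a growing number of groups of nearly equal mass for a different extremal problem on least common multiples. What we add is the tuning and gluing of such sets just described.

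\section{Proofs of Theorems \ref{tao-thm} and \ref{main}}\label{proof-sec}

The only fact about the distribution of primes that we use is Mertens' theorem \cite[Theorem 2.7]{mv}: there is a constant $\beta$ such that
\begin{equation}\label{mertens}
\sum_{p\le y}\frac1p=\log\log y+\beta+O\left(\frac1{\log y}\right)\qquad(y\ge2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $L\coloneqq\sum_{p\le x}1/(p-1)=\Log_2x+O(1)$ and $\delta\coloneqq C/\sqrt L$, with $x$ so large that $\delta<1$. Let $\omega(n)$ count the distinct prime factors of $n$, and put $\nu\coloneqq\E\omega(\mathbf n)$. Jensen's inequality, Cauchy--Schwarz and \eqref{squares} give
\begin{align*}
(1+\delta)^\nu\le\E(1+\delta)^{\omega(\mathbf n)}
&=\sum_{d\le x}\mu^2(d)\delta^{\omega(d)}\P(d|\mathbf n)\\
&\le\Gamma(B)^{1/2}\prod_{p\le x}\left(1+\frac{\delta^2}{p-1}\right)^{1/2}\le e^{C^2},
\end{align*}
so $\nu\le C^2/\log(1+\delta)=(C+o(1))\sqrt L$. By Jensen's inequality again,
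$$ \delta^\nu S(B)\le\sum_{n\in B}\frac{\delta^{\omega(n)}}n
\le\prod_{p\le x}\left(1+\frac\delta{p-1}\right)\le e^{C\sqrt L}. $$
Hence $\log S(B)\le C\sqrt L+\nu\log(1/\delta)\le(C/2+o(1))\sqrt L\log L$, as required.
\end{proof}

For part (i) we start with the factorization mentioned in the introduction.

\begin{lemma}[Product sets]\label{product}
Let $\cP_0,\dots,\cP_k$ be disjoint, finite, non-empty sets of primes, and let $B\coloneqq\{p_0\cdots p_k:p_i\in\cP_i\}$. Then
$$ S(B)=\prod_{i=0}^kS(\cP_i)\qquad\text{and}\qquad
\Gamma(B)\le\exp\Bigl(\sum_{i=0}^k\frac1{S(\cP_i)}\Bigr). $$
\end{lemma}

\begin{proof}
Each element of $B$ has just one representation $p_0\cdots p_k$, and
$\lcm(p_0\cdots p_k,p_0'\cdots p_k')=\prod_i\lcm(p_i,p_i')$.
So $S(B)=\prod_iS(\cP_i)$ and $\Gamma(B)=\prod_i\Gamma(\cP_i)$. Separating the pairs of distinct primes from the pairs of equal primes gives $\|\cP_i\|^2\le S(\cP_i)^2+S(\cP_i)$, whence $\Gamma(\cP_i)\le1+1/S(\cP_i)\le e^{1/S(\cP_i)}$.
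\end{proof}

Next we place a product set of prescribed mass in a prescribed range.

\begin{proposition}[A single range]\label{range}
Fix $C>0$. Let $(t,w,M)$ run through a sequence of triples of positive reals along which
$$ w\to\infty,\qquad w\le t,\qquad\log M\sim\frac C2\sqrt t\log t. $$
Then there are sets $B\subset\{n\in\N:t<\Log_2n\le t+w\}$, one for each triple, such that
$$ S(B)\sim M\qquad\text{and}\qquad\|B\|\le(e^{C^2/2}+o(1))M. $$
\end{proposition}

\begin{proof}
We may take $B=\emptyset$ for finitely many triples, and so assume that $t$ and $w$ are large. Let $k$ be the least positive integer with
\begin{equation}\label{fits}
(k+1)(M/w)^{1/k}\le t,
\end{equation}
and put $H\coloneqq(M/w)^{1/k}$. To see that $k$ exists, note that $M/w=t^{(C/2+o(1))\sqrt t}$. For any fixed $c>C$, substituting $\lceil c\sqrt t\rceil$ for $k$ turns the left side of \eqref{fits} into $t^{1/2+C/(2c)+o(1)}$, which is eventually less than $t$. This also shows that $k\le(C+o(1))\sqrt t$.

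On the other hand, $H\le t$ forces $k\ge(C/2+o(1))\sqrt t$, so $t^{1/(k-1)}\to1$. Since $k-1$ violates \eqref{fits},
$$ t<kH\cdot H^{1/(k-1)}\le(1+o(1))kH. $$
Together with the upper bound on $k$, this yields
\begin{equation}\label{kH}
H\to\infty\qquad\text{and}\qquad\frac kH\le(1+o(1))\frac{k^2}t\le C^2+o(1).
\end{equation}

Now let $B$ be the product set formed from
\begin{align*}
\cP_0&\coloneqq\{p:t<\Log_2p\le t+w-1\},\\
\cP_i&\coloneqq\{p:iH<\Log_2p\le(i+1)H\}\qquad(1\le i\le k).
\end{align*}
These sets are disjoint because $(k+1)H\le t$. Every $n\in B$ lies in the required range, since
$$ e^t<\log n\le e^{t+w-1}+\sum_{i=1}^ke^{(i+1)H}\le e^{t+w-1}+2e^t\le e^{t+w}. $$
By \eqref{mertens} we have $S(\cP_0)\sim w$, and $S(\cP_i)=H+O(e^{-H})$ for $1\le i\le k$. Lemma \ref{product} and \eqref{kH} now give
$$ S(B)\sim wH^k\exp\left(O\left(\frac kHe^{-H}\right)\right)\sim M $$
and
$$ \log\Gamma(B)\le(1+o(1))\left(\frac1w+\frac kH\right)\le C^2+o(1). $$
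As $\|B\|=\Gamma(B)^{1/2}S(B)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For large $t$, let $w(t)$ be the largest integer $r\in[1,t]$ with $f(t+r)\le(1+1/r)f(t)$. By \eqref{f-hyp}, each fixed $r$ has this property for all large $t$, so $w(t)$ is defined and tends to infinity. Starting from a large $t_1$, set
$$ t_{j+1}\coloneqq t_j+w(t_j),\qquad f_j\coloneqq f(t_j),\qquad
M_j\coloneqq f_{j+1}-f_j+\frac{f_j}{j^2}. $$
(The last term only serves to keep $M_j$ from being too small.) Then $t_j\ge j$, the sequence $f_j$ is non-decreasing and unbounded, and $f_{j+1}\sim f_j$. Since $\sum_i1/i^2$ converges, we have $\sum_{i\le j}f_i/i^2=o(f_j)$, and so by telescoping
\begin{equation}\label{telescope}
M_1+\dots+M_j\sim f_j.
\end{equation}

We also have $f_j/t_j^2\le M_j\le2f_j$, so $\log M_j\sim\frac C2\sqrt{t_j}\log t_j$ by \eqref{f-hyp}. Proposition \ref{range}, applied to the triples $(t_j,w(t_j),M_j)$, supplies sets $B_j\subset\{n:t_j<\Log_2n\le t_{j+1}\}$ with $S(B_j)\sim M_j$ and $\|B_j\|\le(e^{C^2/2}+o(1))M_j$. We take $A$ to be the union of these disjoint sets.

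If $t_j<\Log_2x\le t_{j+1}$, then $\bigcup_{i<j}B_i\subset A_x\subset\bigcup_{i\le j}B_i$. Using \eqref{triangle}, we obtain
$$ \sum_{i<j}S(B_i)\le S(A_x)\le\sum_{i\le j}S(B_i)
\qquad\text{and}\qquad
\|A_x\|\le\sum_{i\le j}\|B_i\|. $$
Because $\sum_iM_i$ diverges, the asymptotic bounds for the $B_i$ may be summed. By \eqref{telescope} and $f_{j-1}\sim f_j$, they give $S(A_x)\sim f_j$ and $\|A_x\|\le(e^{C^2/2}+o(1))f_j$. Finally $f_j\le f(\Log_2x)\le f_{j+1}\sim f_j$, and \eqref{goal} follows.
\end{proof}

It remains to check that Tao's function $F$ is comparable to one of the growth rates just treated.

\begin{proof}[Proof of Theorem \ref{tao-thm}]
Part (ii) follows from Theorem \ref{main}(ii), since $1+C^2\le e^{C^2}$. For (i), let
$$ R_k\coloneqq\frac{a_{k+1}}{a_k}-1
=\frac{k+1}{C^2}\left(1+\frac1k\right)^{2k}-1\sim\frac{e^2}2D_k. $$
For large $k$ we have $1\le D_k\le R_k\le4D_k$, and we interpolate between $a_k$ and $a_{k+1}$ by setting
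$$ f(t)\coloneqq a_k(1+R_ku^2)\qquad\text{for }t=k^2/C^2+uD_k,\quad0\le u\le1. $$
This function is continuous and increasing, and for $0<u<1$ it satisfies
$$ \frac{f'(t)}{f(t)}=\frac{2R_ku}{D_k(1+R_ku^2)}\le\frac{\sqrt{R_k}}{D_k}=o(1), $$
so $f(t+1)\sim f(t)$. Since $a_k\le f(t)\le a_{k+1}$, $\log a_k\sim k\log k$ and $k\sim C\sqrt t$, the second condition in \eqref{f-hyp} holds as well. Lastly, with absolute implied constants,
$$ 1+\frac{(1+uD_k)^2}{1+D_k}\asymp1+D_ku^2\asymp1+R_ku^2, $$
so $F(x)\asymp f(\Log_2x)$ by \eqref{F-def}. The set $A$ from Theorem \ref{main}(i) therefore has $S(A_x)\asymp F(x)$ for large $x$, and $\Gamma(A_x)-1\le e^{C^2}-1+o(1)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bergelson}
V. Bergelson and F. K. Richter, Dynamical generalizations of the prime number theorem and disjointness of additive and multiplicative semigroup actions, \emph{Duke Math. J.} \textbf{171} (2022), 3133--3200; arXiv:2002.03498.

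\bibitem{erdos}
P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{mv}
H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{richter}
F. K. Richter, A new elementary proof of the Prime Number Theorem, \emph{Bull. Lond. Math. Soc.} \textbf{53} (2021), 1365--1375; corrected version at arXiv:2002.03255.

\bibitem{tz}
Q. Tang and S. Zhang, Harmonic LCM patterns and sunflower-free capacity, preprint, arXiv:2512.20055.

\bibitem{tao}
T. Tao, Dense sets of natural numbers with unusually large least common multiples, \emph{Integers} \textbf{24} (2024); arXiv:2407.04226 (the version with an appendix presenting an argument of W. Sawin).

\end{thebibliography}

\end{document}
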